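\documentclass[12pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=6.4in,height=8.5in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{problem}{Problem}
\newtheorem{Example}{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{On the extension of positive closed currents of any bidegree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a submanifold of a compact K\"ahler manifold $(V,\omega)$. The extension problem for $\omega$-plurisubharmonic functions is the case $p=1$ of a question about positive closed currents in the class of $\omega^p$. We prove that such a current extends from $X$ to $V$ as soon as it is a limit of smooth positive closed forms on $X$. When $V$ is a projective space, or any homogeneous manifold, this condition is also necessary.

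Hence all currents extend if $p=1$, if $p=\dim X$, or if $X$ is homogeneous, and they always extend as differences of positive closed currents. For each $2\le p\le\dim X-1$ we give positive closed currents with no positive extension. The proof goes through an extension theorem for potentials, in which $X$ may be singular.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $(V,\omega)$ be a connected compact K\"ahler manifold of dimension $n$ and let $X\ne V$ be an analytic subvariety. Coman, Guedj and Zeriahi asked whether every $\omega|_X$-plurisubharmonic (psh) function is the restriction of an $\omega$-psh function on $V$. They proved this for Hodge classes in \cite{CGZ13}, and for classes in the real N\'eron--Severi space in \cite{CGZ22}. One consequence is that $\omega|_X$-psh functions are decreasing limits of smooth ones. For arbitrary K\"ahler classes, partial answers were given in \cite{CT14,NWZ24}. The question was then settled for submanifolds by Ning, Pang, Sun, Wang and Zhou \cite{NPSWZ}, whose work also deals with singular spaces.

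All of these results concern positive closed currents of bidegree $(1,1)$. Their proofs glue potentials by taking maxima, an operation with no counterpart for forms. In this note we treat every bidegree, and we find that extension and regularization are two aspects of one property.

\smallskip

We set $d^c=\frac1{2\pi i}(\partial-\overline\partial)$. Let $G_q(X)$ be the compact set of complex $q$-planes contained in the Zariski tangent spaces of $X$, so that $G_0(X)=X$. A real $(q,q)$-form $\alpha$ on $V$ defines the function $P\mapsto\alpha|_P/\omega^q|_P$ on $G_q(V)$. Inequalities between forms refer to these functions. Thus ``positive'' means weakly positive, for currents as well as for forms.

Suppose that $X$ is a connected submanifold of dimension $m$, and that $1\le p\le m$. We write $\cT^p(X,\omega)$ for the set of positive closed $(p,p)$-currents on $X$ cohomologous to $\omega^p$, and likewise for $V$. A chart is \emph{adapted} to $X$ if it is a unit polydisc $D$, relatively compact in a larger chart, with coordinates $(z,w)\in\C^m\times\C^{n-m}$ in which $X=\{w=0\}$. Put $h_t(z,w)=(z,tw)$ and $\pi(z,w)=z$.

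\begin{Definition}\label{D:res}
A positive closed current $S$ defined near $X$ has \emph{restriction} $S|_X=T$ if, in every adapted chart, $h_t^*S\to\pi^*T$ as $t\to0$.
\end{Definition}

This is the restriction given by the theory of tangent currents of Dinh and Sibony \cite{DS18}. It is the usual one for smooth forms. If $S=\omega+dd^c\psi$ and $\psi|_X\not\equiv-\infty$, it equals $\omega|_X+dd^c(\psi|_X)$.

\begin{problem}
Which currents in $\cT^p(X,\omega)$ are restrictions of currents in $\cT^p(V,\omega)$?
\end{problem}

We call a current \emph{regularizable} if it is a weak limit of smooth positive closed forms. A compact manifold is \emph{homogeneous} if its holomorphic automorphism group is transitive. Our main result is the following.

\begin{Theorem}\label{T:main}
Let $X$ be a connected submanifold of $(V,\omega)$ and let $T\in\cT^p(X,\omega)$.

(i) If $T$ is regularizable, then $T=S|_X$ for a regularizable current $S\in\cT^p(V,\omega)$ which is smooth on $V\setminus X$.

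(ii) If $V$ is homogeneous and $T$ is the restriction of a positive closed current defined in some neighborhood of $X$, then $T$ is regularizable.
\end{Theorem}

For $V=\P^n$ this answers the Problem. The currents that extend are exactly the regularizable ones, so they do not depend on the embedding, and extension to a neighborhood of $X$ implies global extension. For general $V$ we obtain:

\begin{Corollary}\label{C:all}
Let $X$ be a connected submanifold of $(V,\omega)$ of dimension $m$.

(i) If $p=1$, if $p=m$, or if $X$ is homogeneous, then every current in $\cT^p(X,\omega)$ is the restriction of a current in $\cT^p(V,\omega)$.

(ii) There is a constant $C>0$, depending only on $(X,\omega|_X)$, such that every $T\in\cT^p(X,\omega)$ can be written $T=(C+1)S^+|_X-C\,S^-|_X$ with $S^\pm\in\cT^p(V,\omega)$.
\end{Corollary}

In the remaining bidegrees the analogue of the theorems of \cite{CGZ13,CGZ22,NPSWZ} is false, even for Hodge forms and strictly positive currents.

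\begin{Theorem}\label{T:fail}
Let $2\le p\le m-1$. There is a projective manifold $X$ of dimension $m$ with the following property. For every embedding $X\subset\P^n$ and every K\"ahler form $\omega$ on $\P^n$, some current $T\in\cT^p(X,\omega)$ with $T\ge\frac12\omega^p$ is not the restriction of any positive closed current defined near $X$.
\end{Theorem}

Theorem \ref{T:main} $(i)$ comes from an extension theorem for potentials, for which $X$ may be any analytic subvariety. A \emph{smooth $\omega^p$-psh form on $X$} is the function on $G_{p-1}(X)$ defined by a smooth real $(p-1,p-1)$-form $U$ on $V$ such that $\omega^p+dd^cU\ge0$ on $G_p(X)$. We denote by $PSH_p(X,\omega)$ the set of decreasing limits of such functions which are not identically $-\infty$, and we define $PSH_p(V,\omega)$ in the same way. On a manifold, the limit is called \emph{integrable} if the convergence also holds in $L^1$.

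When $X$ is smooth, $PSH_1(X,\omega)$ is the usual class of $\omega$-psh functions, by \cite{De92,BK07}. When $X$ is homogeneous, every current in $\cT^p(X,\omega)$ has an integrable potential in $PSH_p(X,\omega)$; see Proposition \ref{P:mono}.

\begin{Theorem}\label{T:pot}
Let $X\ne V$ be an analytic subvariety, let $1\le p\le\dim X$ and let $a>0$. For every $U\in PSH_p(X,\omega)$ there is an integrable $\Psi\in PSH_p(V,\omega)$, smooth on $V\setminus X$, such that $\Psi|_X=U$ and $\max\Psi\le\max U+a$.
\end{Theorem}

For $p=1$ and $X$ smooth this recovers the K\"ahler case of the extension theorem of \cite{NPSWZ}. We take from that paper the plan of extending a decreasing sequence of approximants one term at a time, without uniform estimates. The maximum used there is replaced by a concave $\log\log$ cut-off, in the spirit of Sibony's treatment of the Skoda--El Mir theorem \cite{Sib85}. The point is that a strictly negative potential absorbs the first order terms created by the cut-off.

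Two questions are not settled here. We characterize regularizable currents by duality (Proposition \ref{P:dual}), but we have no geometric description of them. Also, when $V$ is not homogeneous the condition in Theorem \ref{T:main} $(i)$ need not be necessary, and we do not determine all the currents that extend.

\smallskip

Section \ref{S:proof} contains the proofs of Theorem \ref{T:pot} and Theorem \ref{T:main} $(i)$. In Section \ref{S:reg} we study regularizable currents and prove the other statements.

\section{Proof of the extension theorems}\label{S:proof}

Choose a finite open cover of $V$, generators $f_{\alpha,k}$ of the ideal sheaf of $X$ on each of its members, and subordinate smooth functions $\chi_\alpha\ge0$ without common zeros. Set
\[
\rho=\sum_\alpha\chi_\alpha^2\sum_k|f_{\alpha,k}|^2,
\]
scaled so that $\rho\le e^{-1}$. There is a constant $C_0$ with $dd^c\log\rho\ge-C_0\omega$; see \cite[Lemma 2.1 and its proof]{DP04}. At a point $x\in X$ the form $dd^c\rho$ is semipositive and its kernel is the Zariski tangent space $T_xX$. Consequently:
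\begin{equation}\label{e:kernel}
\begin{gathered}
\text{for $q\ge1$ and $P\in G_q(V)$ lying over $X$, we have $(dd^c\rho\wedge\omega^{q-1})(P)\ge0$,}\\
\text{with equality if and only if $P\in G_q(X)$.}
\end{gathered}
\end{equation}

Put $\sigma=-\log\rho\ge1$ and $\tau=\log\sigma\ge0$. The function $\tau$ is integrable, it is smooth on $V\setminus X$, and it tends to $+\infty$ along $X$. On $V\setminus X$ we have
\begin{equation}\label{e:tau}
dd^c\tau=\frac{dd^c\sigma}{\sigma}-d\tau\wedge d^c\tau\le C_0\,\omega-d\tau\wedge d^c\tau .
\end{equation}
Fix a smooth concave function $f:[0,\infty)\to[0,1]$ with $f(x)=x$ near $0$ and $f=1$ on $[2,\infty)$. Note that $0\le f'\le1$. For $\varepsilon>0$ the function $f(\varepsilon\tau)$ is smooth on $V$ and equals $1$ near $X$.

The following lemma replaces the gluing by maxima.

\begin{Lemma}\label{L:insert}
Let $\Psi$ and $U$ be smooth real $(p-1,p-1)$-forms on $V$ such that
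\[
\omega^p+dd^c\Psi>0\ \text{ on }G_p(V),\qquad \omega^p+dd^cU>0\ \text{ on }G_p(X),\qquad U<\Psi\ \text{ on }G_{p-1}(X).
\]
Then there is a smooth form $W$, with $W<0$ on $G_{p-1}(V)$ and $W=U-\Psi$ on $G_{p-1}(X)$, such that for all small $\varepsilon>0$
\[
\omega^p+dd^c\big(\Psi+f(\varepsilon\tau)W\big)>0\quad\text{on }G_p(V).
\]
\end{Lemma}

\begin{proof}
We first construct $W$. If $\alpha$ and $\beta\ge0$ are continuous functions on a compact set and $\alpha>0$ where $\beta=0$, then $\alpha+A\beta>0$ for large $A$. By this remark and \eqref{e:kernel}, the form
\[
W_1=U-\Psi-A_1\,dd^c\rho\wedge\omega^{p-2}
\]
is negative on all $(p-1)$-planes lying over $X$ once $A_1$ is large. For $p=1$ the last term is omitted. For the same reason, if $W_2=W_1+A_2\,\rho\,\omega^{p-1}$ with $A_2$ large, then $\omega^p+dd^c(\Psi+W_2)$ is strictly positive on all $p$-planes lying over $X$. We have $W_2=W_1$ at the points of $X$, so $W_2<0$ near $X$.

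Finally put $W=W_2-\chi\,\omega^{p-1}$, where $\chi\ge0$ is a smooth function which vanishes near $X$ and is so large elsewhere that $W<0$ on $G_{p-1}(V)$. None of these corrections changes the values on $G_{p-1}(X)$. Write
\[
S=\omega^p+dd^c\Psi,\qquad S'=\omega^p+dd^c(\Psi+W).
\]
There are a neighborhood $N$ of $X$ and constants $c,C_1>0$ such that
\[
S\ge c\,\omega^p\ \text{ on }V,\qquad S'\ge c\,\omega^p\ \text{ on }N,\qquad c\,\omega^{p-1}\le-W\le C_1\omega^{p-1}\ \text{ on }V.
\]

Let $\zeta=f(\varepsilon\tau)$. Then
\[
\omega^p+dd^c(\Psi+\zeta W)=(1-\zeta)S+\zeta S'+E,
\]
where
\[
E=dd^c\zeta\wedge W+d\zeta\wedge d^cW-d^c\zeta\wedge dW .
\]
The form $E$ vanishes near $X$. On $V\setminus X$, the concavity of $f$ and \eqref{e:tau} give
\[
d\zeta=\varepsilon f'(\varepsilon\tau)\,d\tau,\qquad
-dd^c\zeta\ge\varepsilon f'(\varepsilon\tau)\,\big(d\tau\wedge d^c\tau-C_0\,\omega\big).
\]
Let $P$ be a $p$-plane at a point of $V\setminus X$, and let $s$ be the norm of the restriction of $d\tau$ to $P$. On $P$, the product of a positive $(1,1)$-form and a positive $(p-1,p-1)$-form is nonnegative. Therefore
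\[
dd^c\zeta\wedge W\ge\varepsilon f'(\varepsilon\tau)\big(c\,d\tau\wedge d^c\tau\wedge\omega^{p-1}-C_0C_1\,\omega^p\big)\quad\text{on }P.
\]
The other two terms of $E$ are bounded on $P$ by a constant times $\varepsilon f'(\varepsilon\tau)\,s$. Hence
\[
E(P)\ge\varepsilon f'(\varepsilon\tau)\,\big(c's^2-C_2s-C_0C_1\big)\ge-C_3\,\varepsilon,
\]
with positive constants $c',C_2,C_3$ independent of $\varepsilon$ and $P$.

On $N$ we have $(1-\zeta)S+\zeta S'\ge c\,\omega^p$. On $V\setminus N$ we have $\zeta\le\varepsilon\max_{V\setminus N}\tau$, so there $(1-\zeta)S+\zeta S'\ge(c-C_4\varepsilon)\,\omega^p$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:pot}]
Since $\omega^{p-1}$ is closed, we may add a constant to $U$ and assume that $\max U=-a$. Let $U_j$, $j\ge1$, be smooth $\omega^p$-psh forms on $X$ decreasing to $U$. By compactness of $G_{p-1}(X)$ we may assume that $U_1<0$. Replace $U_j$ by $(1-2^{-j})U_j$ and set $U_0=0$. The limit is unchanged, and now
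\begin{equation}\label{e:seq}
U_j<U_{j-1}\ \text{ on }G_{p-1}(X),\qquad \omega^p+dd^cU_j>0\ \text{ on }G_p(X).
\end{equation}

Starting from $\Psi_0=0$, we apply Lemma \ref{L:insert} to $\Psi_{j-1}$ and $U_j$, and set
\[
\Psi_j=\Psi_{j-1}+f(\varepsilon_j\tau)W_j .
\]
The form $W_j$ is fixed before $\varepsilon_j$ is chosen. We may therefore require that the numbers $\varepsilon_j\le1$ decrease to $0$ and satisfy
\begin{equation}\label{e:small}
\varepsilon_j\|W_j\|_{C^{j+2}(V)}\le2^{-j}.
\end{equation}
The forms $\Psi_j$ are smooth and $\omega^p$-psh on $V$, they decrease, and $\Psi_j=U_j$ on $G_{p-1}(X)$. Their limit
\begin{equation}\label{e:Psi}
\Psi=\sum_{j\ge1}f(\varepsilon_j\tau)W_j
\end{equation}
thus satisfies $\Psi\le0$ and $\Psi|_X=U$.

Since $f(\varepsilon_j\tau)\le\varepsilon_j\tau$, the series converges in $L^1(V)$ by \eqref{e:small}. On a compact set $K\subset V\setminus X$, the $C^k$ norm of $f(\varepsilon\tau)$ is at most $C_{k,K}\,\varepsilon$ for $\varepsilon\le1$. So the series also converges in $C^\infty(V\setminus X)$.
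\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} $(i)$]
Let $T_j$ be smooth positive closed forms on $X$ which converge to $T$. Their harmonic parts $\eta_j$ converge uniformly to $\omega^p$, so $\eta_j\le(1+\delta_j)\omega^p$ for some positive numbers $\delta_j\to0$. Replacing $T_j$ by
\[
(1+\delta_j)^{-1}\big(T_j+(1+\delta_j)\omega^p-\eta_j\big),
\]
we may assume that $T_j\in\cT^p(X,\omega)$. By the $\partial\overline\partial$-lemma, $T_j=\omega^p+dd^cU_j$ with $U_j$ smooth.

Subtracting large multiples of $\omega^{p-1}$, we make the sequence $U_j$ negative and decreasing. Its limit may be $-\infty$, which does no harm. After multiplying $U_j$ by $1-2^{-j}$ we have \eqref{e:seq}, and the forms $T_j=\omega^p+dd^cU_j$ still converge to $T$. The construction above yields the form $\Psi$ of \eqref{e:Psi}. The current
\[
S=\omega^p+dd^c\Psi=\lim_{j\to\infty}\,(\omega^p+dd^c\Psi_j)
\]
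belongs to $\cT^p(V,\omega)$, it is regularizable, and it is smooth on $V\setminus X$. It remains to compute its restriction.

Fix an adapted chart $D$ and put $\lambda=-\log|t|^2$. Below, $t$ is small and the constants depend only on $D$. As $\rho$ is comparable to $|w|^2$ on $D$, we have $\sigma\circ h_t=\lambda-\log|w|^2+O(1)$. It follows that
\[
\|\tau\circ h_t-\log\lambda\|_{L^1(D)}\le C/\lambda .
\]
The restriction of $W_j$ to $X$ is $U_j-U_{j-1}$. Hence, on $D$,
\[
|h_t^*W_j|\le C\|W_j\|_{C^0},\qquad |h_t^*W_j-\pi^*(U_j-U_{j-1})|\le C|t|\,\|W_j\|_{C^1}.
\]
Set $b_j(t)=f(\varepsilon_j\log\lambda)$, so that $b_j(t)\le\varepsilon_j\log\lambda$. Since $f$ is $1$-Lipschitz,
\[
\big\|h_t^*\big(f(\varepsilon_j\tau)W_j\big)-b_j(t)\,\pi^*(U_j-U_{j-1})\big\|_{L^1(D)}
\le C\varepsilon_j\|W_j\|_{C^1}\Big(\frac1\lambda+|t|\log\lambda\Big).
\]
By \eqref{e:small} the series $U^t=\sum_{j\ge1}b_j(t)(U_j-U_{j-1})$ converges in $C^2(X)$. Summing the last inequality over $j$, we get
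\begin{equation}\label{e:dil}
h_t^*\Psi-\pi^*U^t\longrightarrow0\quad\text{in }L^1(D)\ \text{ as }t\to0 .
\end{equation}

Put $b_0=1$ and $T_0=\omega^p$. The forms $T_j$ all have the same mass and $b_j(t)\to0$ as $j\to\infty$. Summation by parts therefore gives
\[
\omega^p+dd^cU^t=\sum_{j\ge0}\big(b_j(t)-b_{j+1}(t)\big)T_j .
\]
The coefficients are nonnegative and add up to $1$. For each $k$ we have $b_k(t)=1$ when $t$ is small, and then only the terms with $j\ge k$ occur. Thus $\omega^p+dd^cU^t\to T$. Since $h_t^*\omega^p\to\pi^*(\omega^p|_X)$, applying $dd^c$ to \eqref{e:dil} shows that $h_t^*S\to\pi^*T$.
\end{proof}

If the forms $U_j$ converge in $L^1$ to $U$, then \eqref{e:dil} also gives $h_t^*\Psi\to\pi^*U$. So for integrable potentials on a submanifold, the extension of Theorem \ref{T:pot} is at the same time an extension of the associated current.

\section{Regularizable currents}\label{S:reg}

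In this section $X$ is a connected compact K\"ahler manifold of dimension $m$, with K\"ahler form $\omega$.

\subsection{Basic properties}

The regularizable currents in $\cT^p(X,\omega)$ form a closed convex set. By the first step in the proof of Theorem \ref{T:main} $(i)$, this set is the closure of the smooth elements of $\cT^p(X,\omega)$.

It is all of $\cT^p(X,\omega)$ when $p=m$, since a measure is a limit of volume forms. The same holds when $p=1$, since $\omega$-psh functions are decreasing limits of smooth ones \cite{De92,BK07}. In general it can be described by duality, in the manner of \cite{Su76,HL83}.

\begin{Proposition}\label{P:dual}
A current $T\in\cT^p(X,\omega)$ is regularizable if and only if
\[
\int_XT\wedge\Phi\le\int_XR\wedge\omega^p
\]
whenever $\Phi$ is a smooth real $(m-p,m-p)$-form and $R$ is a real $dd^c$-closed current such that $R-\Phi$ is strongly positive.
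\end{Proposition}

\begin{proof}
If $T$ is smooth, then $\int T\wedge\Phi\le\int T\wedge R=\int\omega^p\wedge R$. This inequality passes to weak limits.

Suppose that $T$ is not regularizable. The Hahn--Banach theorem gives a form $\Phi$ such that $\int T\wedge\Phi$ exceeds the supremum of $\int T'\wedge\Phi$ over the smooth forms $T'\in\cT^p(X,\omega)$. After adding a multiple of $\omega^{m-p}$ to $\Phi$, we may assume that this supremum is $0$.

Let $\mathcal E$ be the space of forms $c\,\omega^p+dd^cU$, with $c\in\R$ and $U$ smooth and real. The functional $\alpha\mapsto-\int\alpha\wedge\Phi$ is nonnegative on the positive elements of $\mathcal E$. The space $\mathcal E$ contains the interior point $\omega^p$ of the cone of positive forms. Hence the functional extends to one which is nonnegative on all positive forms, that is, to a strongly positive current $Q$. The current $R=\Phi+Q$ vanishes on $\mathcal E$. So $dd^cR=0$ and $\int R\wedge\omega^p=0<\int T\wedge\Phi$.
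\end{proof}

\subsection{Homogeneous manifolds}\label{SS:hom}

Let $M$ be a homogeneous compact complex manifold. A chart at the identity of its automorphism group gives a holomorphic family of automorphisms $g_a$, indexed by a ball $\B\subset\C^r$, with $g_0=\mathrm{id}$. For each $x\in M$ the map $a\mapsto g_a(x)$ is a submersion.

Let $\nu$ be a smooth radial probability measure with small compact support in $\B$. For a current $S$ and $0<t\le1$ we put
\[
S_t=\int g_{ta}^*S\,d\nu(a).
\]
This is a smooth form, and $S_t\to S$ as $t\to0$. It is positive and closed if $S$ is. In particular, every positive closed current on $M$ is regularizable.

\begin{proof}[Proof of Theorem \ref{T:main} $(ii)$]
We take $M=V$. Let $S$ be a positive closed current near $X$ with $S|_X=T$. For small $t$, the form $S_t$ is defined near $X$, and its pull-back to $X$ is smooth, positive and closed. We show that these pull-backs converge to $T$.

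By a partition of unity it suffices to consider finitely many adapted charts $D$, and test forms $\phi$ on $X$ supported in a fixed relatively compact open subset $D'$ of $X\cap D$. For $a$ near $0$ and $z\in D'$, set
\[
F_t(a,z)=h_t^{-1}\big(g_{ta}(z,0)\big).
\]
The $w$-component of $g_{ta}(z,0)$ vanishes at $t=0$. Thus $F_t$ extends holomorphically to $t=0$, with
\[
F_0(a,z)=(z,\ell_z(a)),
\]
where $\ell_z:\C^r\to\C^{n-m}$ is linear and surjective.

We take the support of $\nu$ so small that, in each of the finitely many charts, $F_0$ maps $\operatorname{supp}\nu\times\overline{D'}$ into $D$. For small $t$, including $t=0$, the maps $F_t$ form a smooth family of submersions near this set. Regard $\nu$ as a form of top degree on $\B$. The direct images $\Phi_t=(F_t)_*(\nu\wedge\phi)$ are smooth forms supported in a fixed compact subset of $D$, and they converge to $\Phi_0$ in $C^\infty$. Since $\pi\circ F_0(a,z)=z$, we have $\pi_*\Phi_0=\phi$. Therefore
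\[
\int_XS_t\wedge\phi=\langle h_t^*S,\Phi_t\rangle\longrightarrow\langle\pi^*T,\Phi_0\rangle=\langle T,\phi\rangle .\qedhere
\]
\end{proof}

The hypothesis on $V$ cannot be dropped. If $V=X\times\P^1$, every positive closed current on $X\times\{0\}$ extends by pull-back, whether or not it is regularizable.

The next result shows that Theorem \ref{T:pot} applies to all currents on a homogeneous submanifold. It is a pointwise version of the Hartogs regularization of super-potentials, proved on $\P^n$ in \cite{DS09}.

\begin{Proposition}\label{P:mono}
If $X$ is homogeneous, then every $T\in\cT^p(X,\omega)$ equals $\omega^p+dd^cU'$ for some integrable $U'\in PSH_p(X,\omega)$.
\end{Proposition}

\begin{proof}
We take $M=X$ and write $T=\omega^p+dd^cU$, where $U$ is a real current. Then
\begin{equation}\label{e:loss}
\omega^p+dd^cU_t=T_t+\omega^p-(\omega^p)_t\ge-C_1t\,\omega^p .
\end{equation}
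Let $R$ be a strongly positive closed current of bidimension $(p-1,p-1)$ with $\int R\wedge\omega^{p-1}=1$. We claim that
\begin{equation}\label{e:hartogs}
\int_X(U_t-U_{t'})\wedge R\ge-C_2t^2\qquad\text{for }0<t'<t\le1,
\end{equation}
with $C_2>0$ independent of $R$.

Let $s$ be so small that $dd^cU_s\ge-2\omega^p$, and put $u(a)=\int_Xg_a^*U_s\wedge R$. If $F(a,x)=g_a(x)$, then $dd^cu$ is the direct image to $\B$ of $F^*(dd^cU_s)\wedge R$. Hence $u+C|a|^2$ is psh on a fixed ball around the support of $\nu$, for a constant $C$ independent of $s$ and $R$. Its radial averages increase with the radius. This proves \eqref{e:hartogs} with $U_s$ in place of $U$. The claim follows as $s\to0$, because $(U_s)_t\to U_t$ uniformly for fixed $t$.

Put $q=p-1$, $t_j=2^{-j}$, and
\[
A_j=U_{t_j}-U_{t_{j+1}}+2C_2t_j^2\,\omega^{q}.
\]
By \eqref{e:hartogs}, $A_j$ pairs positively with every nonzero strongly positive closed current. It follows that $A_j+(d\xi_j)^{q,q}>0$ for some smooth real form $\xi_j$ of degree $2q-1$, where $\xi_j=0$ if $q=0$. Otherwise the Hahn--Banach theorem would separate this affine space of forms from the open cone of strictly positive forms. That would give a nonzero strongly positive closed current $R$ with $\int A_j\wedge R\le0$.

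The forms
\[
U'_j=U_{t_j}+2C_2\sum_{k\ge j}t_k^2\,\omega^{q}-\sum_{k<j}(d\xi_k)^{q,q}
\]
then decrease, and $dd^cU'_j=dd^cU_{t_j}$. The integrals $\int U'_j\wedge\omega^{m-q}$ converge, by Stokes' theorem and the weak convergence of $U_{t_j}$. So $U'_j$ converges in $L^1$ to a potential of $T$. After subtracting a constant we may assume that $U'_1\le0$. By \eqref{e:loss}, the forms $(1+C_1t_j)^{-1}U'_j$ are $\omega^p$-psh, and they decrease to the same limit.
\end{proof}

\subsection{Differences of positive currents}

We use the regularization theorem of Dinh and Sibony \cite[Theorem 1.1]{DS04}. It gives a constant $c$, depending only on $(X,\omega)$, with the following property. For every positive closed current $T$ on $X$ there are smooth positive closed forms $T_j^\pm$, of mass at most $c\|T\|$, such that $T_j^+-T_j^-\to T$.

\begin{proof}[Proof of Corollary \ref{C:all}]
In the three cases listed in $(i)$ we have seen that all currents are regularizable. So Theorem \ref{T:main} $(i)$ applies.

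For $(ii)$, we pass to a subsequence in the theorem just quoted and obtain $T=T^+-T^-$, where $T^\pm$ are regularizable and have mass at most $c\|T\|$. The mass $\|T\|$ is the same for all $T\in\cT^p(X,\omega)$. Hence the harmonic form $\eta$ cohomologous to $T^-$ satisfies $\eta\le C\omega^p$, for a constant $C>0$ independent of $T$. The currents
\[
R^+=\frac{T^++C\omega^p-\eta}{C+1},\qquad R^-=\frac{T^-+C\omega^p-\eta}{C}
\]
are regularizable and belong to $\cT^p(X,\omega)$, and $T=(C+1)R^+-CR^-$. We extend $R^\pm$ by Theorem \ref{T:main} $(i)$.
\end{proof}

\subsection{Negativity vs.\ extension property}

A holomorphic vector bundle $N$ is \emph{negative} if the tautological line bundle $\cO(-1)$ on the bundle $\P(N)$ of lines in $N$ has a metric of negative curvature. A divisor with negative normal bundle is no obstacle to regularization in the class of $\omega$. In higher codimension the situation is different.

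\begin{Proposition}\label{P:neg}
Let $Z\subset X$ be a submanifold of codimension $p$, where $2\le p\le m-1$, whose normal bundle is negative. If $a>0$ and $T'$ is a smooth positive closed $(p,p)$-form, then $a[Z]+T'$ is not regularizable.
\end{Proposition}

\begin{proof}
Put $k=m-p\ge1$. Let $\mu:\widetilde X\to X$ be the blow-up of $Z$, with exceptional divisor $E$ and canonical section $s_E$. By hypothesis, $\cO(-E)|_E$ has a metric of positive curvature. Extend it to a smooth metric on $\cO(-E)$, and add $A|s_E|^2$ to its weight, with $A$ large. We get a closed $(1,1)$-form $\xi$, cohomologous to $-[E]$, which is strictly positive near $E$.

Let $\gamma$ be the form on $X\setminus Z$ which corresponds to $\xi$. It has integrable coefficients on $X$, and $\gamma\ge c\,\omega$ on $N_0\setminus Z$ for some $c>0$ and some neighborhood $N_0$ of $Z$. For every smooth closed $(p,p)$-form $\alpha$ on $X$,
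\begin{equation}\label{e:zero}
\int_{X\setminus Z}\alpha\wedge\gamma\wedge\omega^{k-1}=-\int_E\mu^*(\alpha\wedge\omega^{k-1})=0,
\end{equation}
because $\mu(E)=Z$ has dimension less than $m-1$.

Suppose that smooth positive closed forms $T_j$ converge to $a[Z]+T'$. Let $0\le\chi\le1$ be a smooth function supported in $N_0$ and equal to $1$ near $Z$. By \eqref{e:zero},
\[
0\ge c\int_X\chi\,T_j\wedge\omega^k+\int_X(1-\chi)\,T_j\wedge\gamma\wedge\omega^{k-1}.
\]
The form $(1-\chi)\gamma$ is smooth, so we may pass to the limit. Using \eqref{e:zero} again, now for $T'$, we obtain
\[
c\,a\int_Z\omega^k\le-\int_X(1-\chi)\,T'\wedge\gamma\wedge\omega^{k-1}=\int_{X\setminus Z}\chi\,T'\wedge\gamma\wedge\omega^{k-1}.
\]
Since $\gamma$ is integrable, the right-hand side tends to $0$ as the support of $\chi$ shrinks to $Z$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:fail}]
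Let $X$ be the projective completion of the vector bundle $\cO(-1)^{\oplus p}$ over $\P^{m-p}$, and let $Z$ be the zero section. The normal bundle of $Z$ is negative.

Given an embedding $X\subset\P^n$ and a K\"ahler form $\omega$, choose a smooth closed real $(p,p)$-form $\eta$ on $X$ cohomologous to $[Z]$. For small $a>0$ we have $\omega^p-a\eta\ge\frac12\omega^p$. The current
\[
T=a[Z]+\omega^p-a\eta
\]
then belongs to $\cT^p(X,\omega)$ and satisfies $T\ge\frac12\omega^p$. It is not regularizable by Proposition \ref{P:neg}. By Theorem \ref{T:main} $(ii)$, it is not the restriction of any positive closed current defined near $X$.
\end{proof}

\begin{Example}
Let $X\subset\P^4$ be a smooth hypersurface of degree $e$ containing a line $L$, and let $\omega$ be the Fubini--Study form. By the Lefschetz theorem, $e[L]\in\cT^2(X,\omega)$.

If $X$ is a quintic and $L$ has normal bundle $\cO(-1)^{\oplus2}$, then $[L]$ does not extend to any neighborhood of $X$, by Proposition \ref{P:neg} and Theorem \ref{T:main} $(ii)$.

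If $X$ is a cubic and $L$ has normal bundle $\cO^{\oplus2}$, then the lines near $L$ fibre a neighborhood of $L$. Averaging them shows that $[L]$ is regularizable. Hence $[L]$ is the restriction of a positive closed $(2,2)$-current on $\P^4$ which is smooth outside $X$.
\end{Example}

\begin{Example}
The obstruction does not require rational curves. Let $Y$ be a curve of genus at least $2$ and let $X=Y^m$, with $m\ge3$. The small diagonal has normal bundle $T_Y^{\oplus(m-1)}$, which is negative. So $X$ carries currents of bidegree $(m-1,m-1)$ which extend to no projective space containing it. By Corollary \ref{C:all} this never happens for a product of elliptic curves.
\end{Example}

\begin{thebibliography}{NPSWZ}

\bibitem[BK07]{BK07} Z.~B\l ocki and S.~Ko\l odziej, \emph{On regularization of plurisubharmonic functions on manifolds}, Proc. Amer. Math. Soc. \textbf{135} (2007), 2089--2093.

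\bibitem[CT14]{CT14} T.~C. Collins and V.~Tosatti, \emph{An extension theorem for K\"ahler currents with analytic singularities}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{23} (2014), 893--905.

\bibitem[CGZ13]{CGZ13} D.~Coman, V.~Guedj and A.~Zeriahi, \emph{Extension of plurisubharmonic functions with growth control}, J. Reine Angew. Math. \textbf{676} (2013), 33--49.

\bibitem[CGZ22]{CGZ22} D.~Coman, V.~Guedj and A.~Zeriahi, \emph{On the extension of quasiplurisubharmonic functions}, Anal. Math. \textbf{48} (2022), 411--426.

\bibitem[De92]{De92} J.-P. Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. \textbf{1} (1992), 361--409.

\bibitem[DP04]{DP04} J.-P. Demailly and M.~P\u aun, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. (2) \textbf{159} (2004), 1247--1274.

\bibitem[DS04]{DS04} T.-C. Dinh and N.~Sibony, \emph{Regularization of currents and entropy}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{37} (2004), 959--971.

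\bibitem[DS09]{DS09} T.-C. Dinh and N.~Sibony, \emph{Super-potentials of positive closed currents, intersection theory and dynamics}, Acta Math. \textbf{203} (2009), 1--82.

\bibitem[DS18]{DS18} T.-C. Dinh and N.~Sibony, \emph{Density of positive closed currents, a theory of non-generic intersections}, J. Algebraic Geom. \textbf{27} (2018), 497--551.

\bibitem[HL83]{HL83} R.~Harvey and H.~B. Lawson, \emph{An intrinsic characterization of K\"ahler manifolds}, Invent. Math. \textbf{74} (1983), 169--198.

\bibitem[NPSWZ]{NPSWZ} J.~Ning, K.~Pang, H.~Sun, Z.~Wang and X.~Zhou, \emph{On the extension of K\"ahler currents on compact reduced complex spaces}, arXiv:2608.01330.

\bibitem[NWZ24]{NWZ24} J.~Ning, Z.~Wang and X.~Zhou, \emph{On the extension of K\"ahler currents on compact K\"ahler manifolds: holomorphic retraction case}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{33} (2024).

\bibitem[Sib85]{Sib85} N.~Sibony, \emph{Quelques probl\`emes de prolongement de courants en analyse complexe}, Duke Math. J. \textbf{52} (1985), 157--197.

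\bibitem[Su76]{Su76} D.~Sullivan, \emph{Cycles for the dynamical study of foliated manifolds and complex manifolds}, Invent. Math. \textbf{36} (1976), 225--255.

\end{thebibliography}

\end{document}
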